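\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Ci}{C^{(1)}}
\newcommand{\Cii}{C^{(2)}}
\newcommand{\Cj}{C^{(j)}}
\newcommand{\tr}{\operatorname{tr}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{remark}{Remark}[section]

\title{Uniqueness and non-uniqueness in the inverse boundary value problem
for piecewise analytic anisotropic elasticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let a bounded three dimensional elastic body be made of finitely many unknown
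Lipschitz or subanalytic cells, with a fully anisotropic elasticity tensor that
is real-analytic on each cell. We prove that the static Dirichlet-to-Neumann map
on an arbitrary boundary patch determines the tensor, unless along some piece of
surface the tensor takes values in a fixed semialgebraic set of codimension at
least two. No curvature of the boundary or of the interfaces is required. In
particular, a generic piecewise homogeneous tensor, on any such partition, is
determined among all piecewise analytic tensors. Some exception is unavoidable:
we construct two different real-analytic, strongly convex tensors on a closed
ball which have the same full Dirichlet-to-Neumann map.
\end{abstract}

\section{Introduction}

The elastic version of Calder\'on's problem asks whether displacements and
tractions measured on the surface of a body determine its elasticity tensor. A
general tensor has $21$ components. Changes of variables, which obstruct
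uniqueness for anisotropic conductivities, do not in general preserve the
symmetries of an elasticity tensor, so one may hope to recover all of them.

The closest earlier result is that of C\^arstea, Honda and Nakamura \cite{CHN}.
They proved uniqueness for piecewise homogeneous tensors, either on a known
Lipschitz partition whose cells are reached through curved interfaces, or on an
unknown subanalytic partition with nowhere flat cell boundaries. As in the work
\cite{AdHG} on conductivities, curvature serves to supply a continuum of tangent
planes. That theorem has since been given a time domain version \cite{CNO} and a
H\"older stability estimate \cite{Ca1}. Known partitions with many flat faces are
treated for conductivities in \cite{Ca2}. For variable anisotropic tensors,
boundary determination from static data is studied under transverse isotropy in
\cite{NTU}, and its possible failure was observed in \cite{NT}. From dynamic data,
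piecewise analytic tensors with symmetries are recovered in \cite{dHNZ}, and
boundary values of generic pairs of tensors are distinguished in \cite{ISSW}.
Uniqueness for smooth isotropic tensors is the subject of the recent preprints
\cite{DD,OAI}.

We improve on \cite{CHN} in three ways. The tensors may be piecewise analytic,
the partitions may be both unknown and merely Lipschitz, and for generic tensors
the measurement patch and all interfaces may be flat. This covers arbitrary
polyhedral meshes. Only one of the two tensors being compared has to be generic.
One would like to drop genericity as well, but we show that the resulting
statement is false, even for analytic tensors and full data on a ball.

The proof has a boundary step and an interior step. For the first we use the
Stroh formalism \cite{Ta,Ti}. In the variables familiar from the averaging of
layered media \cite{Ba}, equality of two surface impedance tensors on one plane
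is a linear condition. We analyse it by a winding number argument that rests on
strong convexity. The same condition governs all normal derivatives, which we
reach with oscillating boundary data in the manner of Kohn and Vogelius
\cite{KV}. In the interior step we continue Green operators through the region
already identified, an idea found in \cite{Is,Ik,CHN}. Topological dimension
theory takes the place of the common subanalytic refinement used in \cite{CHN}.

Section \ref{s:setup} contains the statements, and says what remains open. The
boundary step is carried out in Section \ref{s:bd} and the interior step in
Section \ref{s:int}. The counterexample is built in Section \ref{s:ex}.

\section{Setup and main results}\label{s:setup}

Let $\cC\subset\R^{21}$ be the open cone of tensors with
$C_{ijkl}=C_{ijlk}=C_{klij}$ that are strongly convex, meaning $C\eps:\eps>0$ for
all real symmetric $\eps\ne0$. We write $\eps(u)$ for the symmetric part of
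$\nabla u$, and $\cL_Cu=\operatorname{div}(C\eps(u))$. The products $\cdot$ and
$:$ are bilinear, also on complex arguments.

Let $\Omega\subset\R^3$ be bounded, open and connected. A tensor field $C$ is
\emph{piecewise analytic} if there are finitely many disjoint domains
$D_\alpha\subset\Omega$, the \emph{cells}, whose closures cover $\overline\Omega$,
such that $C=C_\alpha$ in $D_\alpha$ for a real-analytic $\cC$-valued map
$C_\alpha$ defined near $\overline{D_\alpha}$. Each cell is assumed to be either
Lipschitz or subanalytic. If all $C_\alpha$ are constant, $C$ is \emph{piecewise
homogeneous}.

A \emph{patch} is a set which in suitable Cartesian coordinates is a Lipschitz
graph $\Gamma=\{x_3=\gamma(x'),\ |x'|<r\}$. It comes with a cylinder
$B=\{|x'|<r,\ |x_3|<r'\}$, where $r'>\sup|\gamma|$, and the two components $B^\pm$
of $B\setminus\Gamma$ are its \emph{sides}. The unit normal $n(x)$ exists almost
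everywhere on $\Gamma$.

Measurements are made on a nonempty relatively open set
$\Sigma\subset\partial\Omega$, each point of which lies on a patch
$B\cap\partial\Omega$ with $B\cap\Omega=B^+$. The local Dirichlet-to-Neumann map
is given by the form
\begin{equation}\label{DN}
(\Lambda^\Sigma_C\phi,\phi)=\min\Big\{\int_\Omega C\eps(u):\overline{\eps(u)}\ :\
u-\phi\in H^1_0(\Omega)\Big\}
\end{equation}
on fields $\phi\in C_c^\infty(\R^3)$ with
$\operatorname{supp}\phi\cap\partial\Omega\subset\Sigma$.

Let $C\in\cC$, $n\in S^2$ and $0\ne\xi\perp n$. For each $a\in\mathbb C^3$ there
is exactly one solution $e^{i\xi\cdot x}U(n\cdot x)$ of $\cL_Cu=0$ with $U(0)=a$
and $U(+\infty)=0$. Its traction on the boundary of $\{n\cdot x>0\}$ is
$e^{i\xi\cdot x}Z(\xi)a$, where the \emph{surface impedance tensor} $Z(\xi)$ is
Hermitian and positive definite \cite{Ta}. The Barnett--Lothe tensors are the real
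matrices $S(\xi)$, $L(\xi)$ with $Z^{-1}=(I-iS)L^{-1}$.

Let $\cE(n)$ be the set of $C\in\cC$ for which some other tensor in $\cC$ has the
same $Z(\xi)$ for all $\xi\perp n$, and let $\cE=\bigcup_n\cE(n)$. We will see
that $\cE$ has codimension at least two. A patch $\Gamma\subset\overline{D_\alpha}$
is \emph{exceptional for $C_\alpha$} if $C_\alpha(x)\in\cE(n(x))$ for almost every
$x\in\Gamma$.

In the next two theorems $\Ci$ and $\Cii$ are piecewise analytic, and no relation
between their cells $D^{(1)}_\alpha$, $D^{(2)}_\beta$ is assumed.

\begin{thm}\label{t:main}
Suppose $\Lambda^\Sigma_{\Ci}=\Lambda^\Sigma_{\Cii}$ and $\Ci\ne\Cii$. Then there
are cells $D^{(1)}_\alpha$, $D^{(2)}_\beta$ and a patch
$\Gamma\subset\Omega\cup\Sigma$, with one side in
$D^{(1)}_\alpha\cap D^{(2)}_\beta$, which lies in the boundary of at least one of
these cells and is exceptional for both $\Ci_\alpha$ and $\Cii_\beta$. If both
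tensors are piecewise homogeneous, then in addition the normal of $\Gamma$ takes
only finitely many values.
\end{thm}

\begin{thm}\label{t:gen}
Suppose that none of the sets
$\{x\in\overline{D^{(1)}_\alpha}:\Ci_\alpha(x)\in\cE\}$ contains a patch; for
instance, $\Ci$ is piecewise homogeneous with no value in $\cE$. Then
$\Lambda^\Sigma_{\Ci}=\Lambda^\Sigma_{\Cii}$ implies $\Ci=\Cii$.
\end{thm}

A patch in a nowhere flat subanalytic boundary has infinitely many normals, so
Theorem \ref{t:main} contains \cite[Theorem 2.2]{CHN}. For
\cite[Theorem 2.1]{CHN} see Remark \ref{r:chain}. The hypothesis of Theorem
\ref{t:gen} cannot simply be deleted.

\begin{thm}\label{t:ex}
Let $\Omega$ be the unit ball. There are different real-analytic maps
$\Ci,\Cii:\overline\Omega\to\cC$ with
$\Lambda^{\partial\Omega}_{\Ci}=\Lambda^{\partial\Omega}_{\Cii}$. They can be
chosen uniformly as close as we wish to the constant isotropic tensor
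$\eps\mapsto2\eps$.
\end{thm}

The size of the exceptional set, and a test for lying outside it, are given by
the following proposition.

\begin{prop}\label{p:E}
\begin{enumerate}
\item[(a)] The set $\{(C,n):C\in\cE(n)\}$ is semialgebraic and closed in
$\cC\times S^2$. We have $\dim\cE(n)\le17$ and $\dim\cE\le19$.
\item[(b)] If $C\in\cE(n)$, then $(n\times\xi)\cdot S(\xi)n=0$ for all
$\xi\perp n$, and the tensors having the same impedance as $C$ on $n^\perp$ form a
one-parameter family.
\item[(c)] Let $n^\perp$ be a plane of mirror symmetry of $C$. Then $C\in\cE(n)$
if and only if a linear change of the coordinates in $n^\perp$ makes $C$
transversely isotropic with axis $n$.
\end{enumerate}
\end{prop}

We also obtain boundary determination to all orders, without analyticity.

\begin{prop}\label{p:bd}
Let $\Ci,\Cii$ be bounded, measurable and uniformly strongly convex in $\Omega$.
Suppose that near $x_0\in\Sigma$ the boundary is smooth and both tensors are smooth
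up to it. If $\Lambda^\Sigma_{\Ci}=\Lambda^\Sigma_{\Cii}$ and
$\Ci(x_0)\notin\cE(n(x_0))$, then $\Ci$ and $\Cii$ have the same Taylor series at
$x_0$.
\end{prop}

\begin{remark}\rm
The hypothesis of Theorem \ref{t:gen} is generic. Indeed $\cE$ is a finite union
of manifolds of codimension at least two. Given any piecewise analytic $C$,
parametric transversality shows that for almost every small constant tensor $M$
the sets $(C_\alpha+M)^{-1}(\cE)$ have dimension at most one.
\end{remark}

\begin{remark}\rm
We do not decide whether two different piecewise \emph{homogeneous} tensors on a
bounded domain can have the same data. Theorem \ref{t:main} confines such a pair
to an exceptional patch with finitely many normals. Isotropic tensors belong to
every $\cE(n)$, so isotropic cells behind flat faces, compared with anisotropic
ones, fall in this open case. Nor do we list all the elements of $\cE(n)$.
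\end{remark}

\section{Uniqueness at the boundary}\label{s:bd}

\subsection{The half-space}

Take $n=e_3$ and identify $n^\perp$ with $\R^2$. We write $a=a'+a_3n$,
$a^\perp=n\times a$, $\eta=\xi^\perp$ and
$a\odot b=\frac12(a\otimes b+b\otimes a)$.

Every strain is uniquely $\eps=e+n\odot k$, with $e$ a symmetric $2\times2$ matrix
and $k\in\R^3$. Let $\sigma=C\eps$ and $t=\sigma n$. By strong convexity
$\eps\mapsto(t,e)$ is an isomorphism; we call $(t,e)\in\R^6$ the \emph{state}.
Define
\begin{equation}\label{qC}
q_C\big((t,e),(\tilde t,\tilde e)\big)=\tilde t\cdot k-\sigma:\tilde e .
\end{equation}
This form is symmetric because $\sigma:\tilde\eps=\tilde\sigma:\eps$. It is positive
definite on $\{e=0\}$ and negative definite on $\{t=0\}$. Conversely, a symmetric
form with these two properties defines $k$ and the tangential part of $\sigma$
through \eqref{qC}, and hence a tensor in $\cC$. So $C\mapsto q_C$ is a
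semialgebraic bijection of $\cC$ onto an open convex set of forms. We use the same
letter for a symmetric form and its quadratic form.

For $v=(a,b)\in\R^3\times\R^3$ put $\pi_\xi v=(b,\xi\odot a')$. If $\eps,\sigma$
belong to the state $\pi_\xi v$, Stroh's matrix $N=N(\xi)$ is defined by
\begin{equation}\label{N}
Nv=(a_*,b_*),\qquad \eps=\xi\odot a+n\odot a_*,\qquad \sigma\xi=-b_* .
\end{equation}
A field $u=e^{i\xi\cdot x}a(x_3)$ with $(C\eps(u))n=ie^{i\xi\cdot x}b(x_3)$ solves
$\cL_Cu=0$ exactly when $\partial_3v=iNv$. With
$\la v,\tilde v\ra=a\cdot\tilde b+\tilde a\cdot b$ we have
\begin{equation}\label{h}
\la Nv,\tilde v\ra=q_C(\pi_\xi v,\pi_\xi\tilde v)
-a_3\,\xi\cdot\tilde b-\tilde a_3\,\xi\cdot b ,
\end{equation}
so $N$ is symmetric for $\la\cdot,\cdot\ra$.

By ellipticity $N$ has no real eigenvalue. Its spectral subspace for the upper
half-plane is $\cV=\cV(\xi)=\{(a,iZa)\}$, and $\overline\cV$ is the orthogonal
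complement of $\cV$ for $\la\cdot,\cdot\ra$. Let $J=J(\xi)$ be the real matrix equal
to $i$ on $\cV$ and to $-i$ on $\overline\cV$. It is analytic in $\xi\neq0$,
symmetric for $\la\cdot,\cdot\ra$, commutes with $N$, and satisfies $J^2=-I$ and
$J(a,0)=(Sa,-La)$. Since $Z$ is Hermitian and positive, $L$ is symmetric positive
definite and $La\cdot Sa=0$ for all real $a$. Finally, put
\[
v_0=(n,0),\qquad v_1=(\xi,0),\qquad \theta(a,b)=(a,-b).
\]
From \eqref{N} we get $N(-\xi)=-\theta N(\xi)\theta$ and
\begin{equation}\label{basic}
\pi_\xi v_0=0,\qquad Nv_0=-v_1,\qquad J(-\xi)=-\theta J(\xi)\theta .
\end{equation}

For a real symmetric form $q$ on states let
$q_\xi(v,\tilde v)=q(\pi_\xi v,\pi_\xi\tilde v)$. We call $q$ a \emph{null form} of
$C$ if $\cV(\xi)$ and $\overline{\cV(\xi)}$ are $q_\xi$-orthogonal for every $\xi$.
Equivalently, $J(\xi)$ is symmetric for $q_\xi$. In that case
$q_\xi(Jv)=-q_\xi(v)$, so $q_\xi$ has as many positive as negative squares.

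\begin{lem}\label{l:null}
Two tensors $C,\tilde C\in\cC$ have the same impedance on $n^\perp$ if and only if
$q_{\tilde C}-q_C$ is a null form of $C$. Hence $C\in\cE(n)$ if and only if $C$ has
a nonzero null form.
\end{lem}
\begin{proof}
The space $\cV$ of $C$ is invariant under the Stroh matrix $\tilde N$ of $\tilde C$
exactly when $\la\tilde N\cV,\overline\cV\ra=0$. By \eqref{h} this holds for all
$\xi$ exactly when $q_{\tilde C}-q_C$ is null. In that case $\cV$ is invariant under
all the matrices on the segment from $N$ to $\tilde N$. By convexity they are Stroh
matrices of tensors in $\cC$, so no eigenvalue crosses the real axis, and
$\tilde\cV=\cV$. For the last claim, add a small null form to $q_C$.
\end{proof}

In the next three lemmas $\xi$ runs over the unit circle.

\begin{lem}\label{l:wind}
The vector $\alpha(\xi)=-(S(\xi)n)'$ is never of the form $-\lambda\xi$ with
$\lambda\ge0$. In particular it does not vanish and has winding number one.
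\end{lem}
\begin{proof}
We have $Jv_0=(Sn,-Ln)$ and $NJv_0=(-S\xi,L\xi)$. The state $\pi_\xi Jv_0$ is
nonzero, so by \eqref{N}
\[
0<\sigma:\eps=Ln\cdot S\xi-L\xi\cdot Sn=-2L\xi\cdot Sn .
\]
If $Sn=\lambda\xi+\mu n$ with $\lambda\ge0$, then $Ln\cdot Sn=0$ gives
$LSn\cdot Sn=\lambda L\xi\cdot Sn\le0$. Thus $Sn=0$, contradicting the strict
inequality.
\end{proof}

\begin{lem}\label{l:par}
If $q$ is null, one cannot have $q_\xi=f_1^\xi f_2^\xi$ for all $\xi$, with
$f_1^\xi,f_2^\xi$ linearly independent real linear forms which are continuous in
$\xi$ and satisfy $f_i^{-\xi}\circ\theta=-f_i^\xi$.
\end{lem}
\begin{proof}
We would have $(f_1\circ J)(f_2\circ J)=-f_1f_2$. Since $J$ has no real eigenvalue,
$f_1^\xi\circ J(\xi)=\lambda(\xi)f_2^\xi$ with $\lambda$ real, continuous and nowhere
zero. But \eqref{basic} gives $\lambda(-\xi)=-\lambda(\xi)$.
\end{proof}

\begin{lem}\label{l:struct}
Let $q\ne0$ be a null form of $C$. Then $\alpha(\xi)=\beta(\xi)\xi$ with $\beta>0$,
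and there are a number $c\ne0$, an invertible symmetric $3\times3$ matrix $A$ and a
linear map $P$ such that
\begin{equation}\label{struct}
q(t,e)=A(t-Pe)\cdot(t-Pe)+2c\det e,\qquad L(\xi)n=\beta(\xi)P(\xi\otimes\xi).
\end{equation}
Every null form of $C$ is a multiple of $q$.
\end{lem}
\begin{proof}
The radical of $q_\xi$ contains $v_0$, hence also $Jv_0$. The range of $\pi_\xi$ is
the hyperplane $\{e\eta\cdot\eta=0\}$. So the state
$w(\xi)=-\pi_\xi Jv_0=(Ln,\xi\odot\alpha)$ satisfies
\begin{equation}\label{w}
q\big(w(\xi),(t,e)\big)=c(\xi)\,e\eta\cdot\eta\quad\text{for all }(t,e),
\end{equation}
with $c(\xi)$ analytic. Apply the symmetry of $q$ to $w(\xi),w(\tilde\xi)$ and cancel
the factor $\eta\cdot\tilde\xi=-\tilde\eta\cdot\xi$. By continuity we get, for all
$\xi,\tilde\xi$,
\begin{equation}\label{swap}
c(\xi)\,\eta\cdot\alpha(\tilde\xi)=-c(\tilde\xi)\,\tilde\eta\cdot\alpha(\xi).
\end{equation}

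Suppose first that $c\equiv0$, so that every $w(\xi)$ lies in the radical of $q$.
The trace-free part of $\xi\odot\alpha$ is represented by the product $\xi\alpha/2$
of complex numbers. By Lemma \ref{l:wind} it has winding number two, so it takes
every direction. A positive combination of two states $w(\xi)$ therefore has
trace-free part zero, while its component $t_3$ is positive because $Ln\cdot n>0$.
Hence the $w(\xi)$ span at least three dimensions, and $q$ has rank at most three.
For each $\xi$, Lemma \ref{l:wind} also provides $\tilde\xi$ with
$(\eta\cdot\tilde\xi)(\eta\cdot\alpha(\tilde\xi))\ne0$, that is, with $w(\tilde\xi)$
outside the range of $\pi_\xi$. So $\pi_\xi$ is onto modulo the radical of $q$, and
$q$ has the same numbers of positive and negative squares as $q_\xi$. These numbers
are equal, so $q$ is a product of two independent linear forms. Their compositions
with $\pi_\xi$ contradict Lemma \ref{l:par}.

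Thus $c\not\equiv0$. Taking $\tilde\xi=\xi$ in \eqref{swap} and using analyticity,
we find $\eta\cdot\alpha\equiv0$. So $\alpha=\beta\xi$, and $\beta>0$ by Lemma
\ref{l:wind}. Now \eqref{swap} says that $c(\xi)/\beta(\xi)$ is a constant $c\ne0$.
The polarization of $2\det e$, evaluated on $\xi\otimes\xi$ and $e$, is
$e\eta\cdot\eta$. By \eqref{w}, the states $w/\beta=(Ln/\beta,\xi\otimes\xi)$ lie in
the radical of $q-2c\det e$. As the $\xi\otimes\xi$ span the symmetric matrices, this
radical contains the graph $\{(Pe,e)\}$ of a linear map. This gives the formula for
$q$ with some symmetric $A$, and
\[
q_\xi(a,b)=A\hat b\cdot\hat b-\tfrac c2(\eta\cdot a)^2,\qquad
\hat b=b-P(\xi\odot a').
\]
The rank of $q_\xi$ is even and equals $\operatorname{rank}A+1$. If $A$ had rank
one, $q_\xi$ would be a difference of two squares, with factors excluded by Lemma
\ref{l:par}. So $A$ is invertible. The radical of $q-2c\det e$ is then exactly the
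graph of $P$, which proves the second formula. Finally, the constant $c$ depends
linearly on $q$ and is nonzero whenever $q\neq0$. So the null forms make up a line.
\end{proof}

\subsection{Proof of Proposition \ref{p:E}}

Part (b) follows from Lemmas \ref{l:null} and \ref{l:struct}. The space $\cV$
depends continuously and semialgebraically on $(C,n,\xi)$. The set in (a) is
therefore semialgebraic by the Tarski--Seidenberg theorem, and it is closed because
null forms of norm one have convergent subsequences. It remains to prove
$\dim\cE(n)\le17$, which implies $\dim\cE\le19$, and part (c).

\medskip\noindent\emph{A normal form.}
Let $C\in\cE(n)$. By Lemma \ref{l:struct} and homogeneity, for all $\xi\ne0$ the
vector $-Jv_0$ is a positive multiple of
\[
y_0=(\xi+a_3(\xi)n,\ p(\xi)),\qquad p(\xi)=P(\xi\otimes\xi),
\]
and $p_3$ is a positive definite quadratic form. Then $y_1=Ny_0$ is a positive
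multiple of $Jv_1$. The form $\la\cdot,\cdot\ra$ vanishes on the span of $v_0,v_1$,
hence on the span of $y_0,y_1$. The equations $\la y_0,y_0\ra=\la y_1,y_0\ra=0$ read
\begin{equation}\label{iso}
a_3p_3=-\xi\cdot p,\qquad p_3\,q_C(p,\xi\otimes\xi)=-2(\xi\cdot p)^2 .
\end{equation}
Since $p_3$ is irreducible over $\R$, it divides $\xi\cdot p$. So $a_3$ is a linear
form.

For an invertible $M=\left(\begin{smallmatrix}M'&d\\0&1\end{smallmatrix}\right)$,
the substitution $u\mapsto M^{-T}u(M^{-1}\cdot)$ takes solutions for $C$ to solutions
for the tensor $\eps\mapsto M\,C(M^T\eps M)M^T$. It acts on boundary data by
$(\xi,a,b)\mapsto(M'^{-T}\xi,M^{-T}a,Mb)$, so it preserves $\cE(n)$, fixes $v_0$ and
intertwines the matrices $J$. Using a symmetric $M'$ and a vector $d$, that is, five
parameters, we arrange $p_3=|\xi|^2$ and $a_3=0$. Then $\xi\cdot p=0$, so
$p=(l\cdot\xi)\eta+|\xi|^2n$ for some $l\in\R^2$. For $a\in\R^2$ polarization gives
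\[
P(\xi\odot a)=\tfrac12\big((l\cdot\xi)a^\perp+(l\cdot a)\eta\big)+(\xi\cdot a)n .
\]
By \eqref{iso} the quadratic form $q_C(Pe,e)$ vanishes on matrices of rank one, so it
is a multiple of $\det e$. Therefore
\begin{equation}\label{nf}
q_C(t,e)=A_C(t-Pe)\cdot(t-Pe)+2(t-Pe)\cdot Ge+\kappa\det e
\end{equation}
with $A_C$ symmetric, $G$ linear and $\kappa\in\R$. The pair $(A_C,\kappa)$ has
seven parameters. We show that $(l,G)$ has at most five, which gives the bound
$5+7+5=17$.

\medskip\noindent\emph{The parameter count.}
Write $G(\xi\otimes\xi)=z(\xi)+g(\xi)n$ with $z(\xi)\in\R^2$. By \eqref{h} and
\eqref{nf}, $y_1=(z+gn,b_*)$ with $b_*\in\R^2$, and $y_1$ is orthogonal to
$(a,P(\xi\odot a))$ for all $a\in\R^2$. Thus
\begin{equation}\label{bstar}
b_*\cdot a=-(z+gn)\cdot P(\xi\odot a),
\end{equation}
and the components of $b_*$ are cubic forms. As $b_*$ is a positive multiple of
$-L\xi$, we have $\xi\cdot b_*<0$ for $\xi\ne0$. The equation $\la y_1,y_1\ra=0$ says
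$z\cdot b_*=0$, that is,
\begin{equation}\label{z}
2g\,\xi\cdot z+(l\cdot z)(\eta\cdot z)=0 .
\end{equation}
If $z=0$, the parameters are the five coefficients of $(l,g)$. If $l=0$, then
$b_*=-g\xi$, so $z=m\eta$ with $m$ a linear form, and $(m,g)$ again has five
coefficients.

Let $z\ne0$ and $l\neq0$. Write $b_*=\rho\nu$, where $\rho$ is a scalar form and the
components of $\nu$ are coprime. Then $z=m\nu^\perp$ for a form $m$, so
$\deg\nu\le2$. Since $\rho$ has no real zero other than $0$, its degree is even.
Hence $\nu$ and $m$ are linear and $\xi\cdot\nu$ is definite. Equation \eqref{z}
becomes
\[
2g\,\xi\cdot\nu^\perp=-m\,(l\cdot\nu^\perp)(\xi\cdot\nu)\not\equiv0 .
\]
The irreducible form $\xi\cdot\nu$ divides $\xi\cdot\nu^\perp$ or $g$. In the first
case $\nu$ is, after rescaling, a fixed rotation of $\xi$, and $g$ is determined by
the angle, $l$ and $m$. In the second case $g=\lambda\,\xi\cdot\nu$ with
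$\lambda\ne0$, and $(2\lambda\xi+ml)\cdot\nu^\perp=0$. After rescaling,
$\nu=\xi+ml/(2\lambda)$, so $G$ is determined by $\lambda$, $l$ and $m$. Each case has
five parameters, and (a) is proved.

\medskip\noindent\emph{Proof of (c).}
Let $C$ be transversely isotropic with axis $n$. Consider the five dimensional space
of forms spanned by $|t'|^2$, $t_3^2$, $t_3\tr e$, $(\tr e)^2$ and $\det e$. By
rotation invariance, such a form is null as soon as the Hermitian form it induces on
$\cV(e_1)$ vanishes. Reflection in $x_2=0$ splits $\cV(e_1)$ into orthogonal parts of
dimensions two and one. Reflection in $x_1=0$ followed by complex conjugation is an
antilinear involution of each part that preserves the values of the form. So
vanishing amounts to $3+1$ real linear conditions, and there is a nonzero null form.
Changes of coordinates in $n^\perp$ preserve $\cE(n)$, as seen above.

Conversely, let $C\in\cE(n)$ have the mirror plane $n^\perp$. The map
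$(a',a_3,b',b_3)\mapsto(a',-a_3,-b',b_3)$ anticommutes with $N$ and $J$ and reverses
$v_0$. So it fixes $y_0$ and reverses $y_1$. Hence the normal form is reached with
$d=0$, and $l=0$, $z=0$. Thus $Pe=(\tr e)n$ and $y_1=g\,(n,-\xi)$ with $g(\xi)\ne0$,
and by the mirror symmetry $A_Cn$ is parallel to $n$.

Let $|\xi|=1$. The span of $v_0,v_1,y_0,y_1$ is $J$-invariant. So is its orthogonal
complement, which is spanned by $v_2=(\eta,0)$ and $y_2=(0,\eta)$. Since
$\la Jv_2,Jv_2\ra=0$, we get $Jv_2=\lambda(\xi)y_2$. Now $J$ reverses the sign of
both $q_\xi$ and $\la N\cdot,\cdot\ra$. For $q_\xi$, on the pairs $(v_1,v_2)$ and
$(v_2,v_2)$, this gives
\[
A\xi\cdot\eta=0,\qquad c/2=\lambda^2A\eta\cdot\eta .
\]
So the tangential block of $A$ is scalar and $\lambda^2$ is constant. For
$\la N\cdot,\cdot\ra$, the pair $(v_2,v_2)$ gives
$\kappa/4=\lambda^2A_C\eta\cdot\eta$, so the tangential block of $A_C$ is scalar. The
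pair $(v_1,v_2)$ then gives $n\cdot G(\xi\odot\eta)=0$, so $Ge$ is a constant
multiple of $(\tr e)n$. Thus \eqref{nf} is invariant under rotations about $n$.
\qed

\subsection{Proof of Proposition \ref{p:bd}}

We state the lemmas so that they also apply at interior interfaces. Let
$\tilde\Omega$ be a bounded open set or $\R^3$, and let $X$ be the completion of
$C_c^\infty(\tilde\Omega;\mathbb C^3)$ in the norm $\|\nabla u\|_{L^2}$. For bounded,
uniformly strongly convex $\Cj$, Korn's inequality makes
$E_j(u,v)=\int\Cj\eps(u):\overline{\eps(v)}$ an equivalent inner product on $X$. Let
$G_jf\in X$ solve $\cL_{\Cj}G_jf=-f$. We call an open set $O\subset\tilde\Omega$
\emph{matched} if $\Ci=\Cii$ a.e.\ in $O$, and $G_1f=G_2f$ in $O$ for all
$f\in C_c^\infty(O)$. Open subsets of matched sets are matched.

\begin{lem}\label{l:bump}
Let $\Lambda^\Sigma_{\Ci}=\Lambda^\Sigma_{\Cii}$, and let
$B\cap\partial\Omega\subset\Sigma$ be a patch with $B\cap\Omega=B^+$. Put
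$\tilde\Omega=\Omega\cup B$ and extend both tensors to $B^-$ by the same element of
$\cC$. Then $B^-$ is matched.
\end{lem}
\begin{proof}
For $f\in C_c^\infty(B^-)$, the $L^2$ product $(f,G_jf)$ is the supremum of
$2\operatorname{Re}(f,\phi)-E_j(\phi,\phi)$ over $X$, or over
$C_c^\infty(\tilde\Omega)$. Adding to $\phi$ an element of $H_0^1(\Omega)$ does not
change $(f,\phi)$. So we may replace the part of $E_j(\phi,\phi)$ coming from $\Omega$
by \eqref{DN}. Hence $(f,G_1f)=(f,G_2f)$, and we polarize.
\end{proof}

\begin{lem}\label{l:min}
Let $O$ be matched and $\phi\in X$. Let $u_j$ minimize $E_j(u,u)$ among the $u\in X$
equal to $\phi$ in $O$. Then $E_1(u_1,u_1)=E_2(u_2,u_2)$ and
\begin{equation}\label{al}
\int_{\tilde\Omega}(\Ci-\Cii)\eps(u_1):\overline{\eps(u_2)}=0 .
\end{equation}
\end{lem}
\begin{proof}
The $E_j$-orthogonal complement of $X_O=\{v\in X:v=0\text{ in }O\}$ is the closure of
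$G_jC_c^\infty(O)$, and $u_j$ is the projection of $\phi$ onto it. So $E_j(u_j,u_j)$
is the supremum of $2\operatorname{Re}(f,\phi)-(f,G_jf)$ over $f\in C_c^\infty(O)$,
which does not depend on $j$. Since $u_1-u_2\in X_O$, we also have
$E_j(u_1,u_2)=E_j(u_j,u_j)$ for $j=1,2$.
\end{proof}

In the next two lemmas $\Gamma$ is a patch with $B\subset\tilde\Omega$, the side $B^-$
is matched, and $n$ points into $B^+$. The tensors are continuous up to $\Gamma$ from
each side, with limits $\Cj_+$ from $B^+$.

\begin{lem}\label{l:zero}
If $\Gamma$ is differentiable at $x_0$, then $\Ci_+(x_0)$ and $\Cii_+(x_0)$ have the
same impedance on $n(x_0)^\perp$.
\end{lem}
\begin{proof}
As $h\to0$ the tensors $\Cj(x_0+hy)$ converge boundedly and a.e.\ to tensors that are
constant on each half-space $\{\pm n\cdot y>0\}$, $n=n(x_0)$. Let $f$ be smooth with
compact support in $O=\{n\cdot y<0\}$. Any compact subset of $O$ lies in
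$(B^--x_0)/h$ for small $h$. The solutions of the rescaled problems with source $f$,
extended by zero, are bounded in the space $X$ of $\R^3$. Every weak limit solves the
limiting problem, by dominated convergence against test functions. So $O$ is matched
for the limiting tensors. For $\phi\in C_c^\infty(\R^3)$ with trace $\phi_0$ on
$n^\perp$, the least energy of an extension of $\phi_0$ to the upper half-space is
$(2\pi)^{-2}\int Z^{(j)}(\xi)\hat\phi_0\cdot\overline{\hat\phi_0}\,d\xi$. By Lemma
\ref{l:min} it is independent of $j$, so $Z^{(1)}=Z^{(2)}$.
\end{proof}

\begin{lem}\label{l:high}
Let $\Gamma$ be smooth and the tensors smooth up to $\Gamma$ in $B^+$. Suppose that
$\Ci-\Cii=d^mM$ in $B^+$ near $\Gamma$, where $d$ is the distance to $\Gamma$,
$m\ge1$ is an integer and $M$ is smooth. If $x_0\in\Gamma$ and $M(x_0)\ne0$, then
$\Ci_+(x_0)\in\cE(n(x_0))$.
\end{lem}
\begin{proof}
Use normal coordinates $(y,d)$, $y\in\Gamma$, near $x_0$. Take a smooth real function
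$\psi(y)$ with tangential gradient $\xi(y)\ne0$, a smooth vector $a(y)$ supported near
$x_0$, and a cutoff $\chi(d)$ of small support equal to $1$ near $0$. In $B^+$ put
\[
u_{j,h}=\chi(d)\,e^{i\psi(y)/h}\sum_{k=0}^{m+2}h^kU_{j,k}(y,d/h).
\]
Apply $\cL_{\Cj}$, set $d=hs$ and expand in powers of $h$. The leading operator is the
ordinary differential operator in $s$ of the half-space problem for $\Cj_+(y)$,
$n(y)$ and $\xi(y)$. It is the same for $j=1,2$. Let $U_{1,0}=U_{2,0}$ be its decaying
solution with value $a(y)$ at $s=0$. Each later $U_{j,k}$ has to solve the same
equation with a source made of earlier terms, and we require $U_{j,k}(y,0)=0$. Since
$N$ has no real eigenvalue and $\cV$ is a graph over the first component, these
problems have unique exponentially decaying solutions. They are smooth in $y$, their
derivatives decay in the same way, and they vanish for $y\notin\operatorname{supp}a$.
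We obtain
\[
\|\cL_{\Cj}u_{j,h}\|_{L^2(B^+)}=O(h^{m+1}),\qquad
\|u_{j,h}\|_{H^1(B^+)}=O(h^{-1/2}).
\]

The two fields have the same trace on $\Gamma$. Extend them by one and the same field
in $B^-$ to elements of $X$ supported in $B$. Let $u_j$ be the minimizers of Lemma
\ref{l:min} with these values in $O=B^-$. Elements of $X_O$ have zero trace on
$\Gamma$, so testing with $u_j-u_{j,h}\in X_O$ gives $\|u_j-u_{j,h}\|_X=O(h^{m+1})$.
Multiply \eqref{al} by $h^{1-m}$ and let $h\to0$. The errors are $O(h^{3/2})$, and we
are left with
\[
\int_\Gamma\int_0^\infty s^m\,\mu_y\big(e^{isN}v(y)\big)\,ds\,dy=0,
\qquad v=(a,iZa).
\]
Here $\mu_y(v)=M(y)\eps:\bar\eps$, with $\eps$ the strain of the state $\pi_\xi v$.
As $a$ and $\psi$ are arbitrary, the inner integral vanishes at $y=x_0$ for every
$\xi$ and every $v\in\cV(\xi)$. Replacing $v$ by $e^{i\tau N}v$ gives
$\int_\tau^\infty(s-\tau)^m\mu_{x_0}(e^{isN}v)\,ds=0$ for all $\tau$. Differentiating
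$m+1$ times, we find $\mu_{x_0}=0$ on $\cV(\xi)$. So $M(x_0)$, written in the state
variables, is a nonzero null form, and Lemma \ref{l:null} applies.
\end{proof}

To prove Proposition \ref{p:bd}, apply Lemma \ref{l:bump} to a small patch $\Gamma$
around $x_0$. By the closedness in Proposition \ref{p:E}(a), we may assume
$\Ci(x)\notin\cE(n(x))$ on $\Gamma$. Lemma \ref{l:zero} gives $\Ci=\Cii$ on $\Gamma$.
Lemma \ref{l:high} then shows by induction on $m$ that the difference vanishes there
to every order. \qed

\section{Proof of Theorems \ref{t:main} and \ref{t:gen}}\label{s:int}

We first describe the interfaces at which identification can stop.

\begin{prop}\label{p:cross}
Let $\Gamma$ be a patch as in Lemma \ref{l:zero}. Suppose that the restrictions of
$\Ci,\Cii$ to $B^+$ extend to analytic maps $\Ci_+\not\equiv\Cii_+$ from $B$ to $\cC$.
Then $\Gamma$ contains a patch that is exceptional for both. If both maps are
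constant, $\Gamma$ has only finitely many normals.
\end{prop}
\begin{proof}
Let $\Delta=\Ci_+-\Cii_+$. If $\Delta\ne0$ at a point of $\Gamma$, a small patch
around it is exceptional for both by Lemma \ref{l:zero}. Otherwise let $m\ge1$ be the
least order of a derivative of $\Delta$ that is not identically zero on $\Gamma$. It
exists by analyticity. Some component $\varphi$ of a derivative of order $m-1$ then
vanishes on $\Gamma$ and has nonzero gradient at a point $x_0\in\Gamma$. By invariance
of domain, $\Gamma$ coincides near $x_0$ with the analytic surface $\{\varphi=0\}$.
There $\Delta=d^mM$ with $M(x_0)\ne0$, and Lemma \ref{l:high} applies at all nearby
points of $\Gamma$.

For the last claim we use the following facts from \cite[Section 3]{CHN}: for
$|\xi|=1$ the impedance of a constant tensor depends only on $n\times\xi\in S^2$, it
is real-analytic on $S^2$, and it determines the tensor. If $\Gamma$ had infinitely
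many normals, then by Lemma \ref{l:zero} $Z^{(1)}-Z^{(2)}$ would vanish on a sequence
of distinct great circles. Any great circle avoiding their countably many intersection
points would contain infinitely many zeros, and so consist of zeros. Such circles are
dense, so $\Ci_+=\Cii_+$, a contradiction.
\end{proof}

\subsection{Regular points}

Fix $\tilde\Omega$ as in Lemma \ref{l:bump}, and let $O_0$ be the matched set given by
that lemma. Let $D_1,\dots,D_K$ list $O_0$ and the cells of both partitions, and put
$F=\tilde\Omega\cap\bigcup_i\partial D_i$. This set has measure zero. A point of
$\tilde\Omega$ is \emph{regular} if it is not in $F$, or if it lies on a patch of the
form $F\cap B$ with $B\subset\tilde\Omega$. In the second case each side of the patch
lies in $O_0$ or in a single cell of each partition. We always take $B$ so small that
the tensors on either side extend to analytic maps from $B$ to $\cC$. The regular
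points form an open set $\mathcal R$.

\begin{lem}\label{l:conn}
$\mathcal R$ is connected.
\end{lem}
\begin{proof}
We use three facts on topological dimension
\cite[Theorems III 2, IV 3, IV 4 and their corollaries]{HW}. A countable union of
compact sets of dimension at most one has dimension at most one. A subset of a surface
with empty interior has dimension at most one. A set of dimension at most one does not
disconnect a connected $3$-manifold.

The boundary of a bounded open subanalytic set is an analytic surface outside a
compact set of dimension at most one, by the triangulation theorem
\cite[Proposition 8.2.5]{KS}. Let $F_0$ be the union of these sets over the
subanalytic cells. Then each $\Gamma_i=(\partial D_i\cap\tilde\Omega)\setminus F_0$ is
closed in $\tilde\Omega\setminus F_0$ and is locally a Lipschitz graph. Let $F_{ij}$ be
the boundary of $\Gamma_i\cap\Gamma_j$ relative to $\Gamma_i$. Being the boundary of a
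closed set, it is closed and nowhere dense in $\Gamma_i$. Hence
$F_*=F_0\cup\bigcup_{i,j}F_{ij}$ has dimension at most one. Near a point of
$F\setminus F_*$ all the $\Gamma_i$ through that point coincide, so the point is
regular. Thus $\tilde\Omega\setminus\mathcal R\subset F_*$.
\end{proof}

\subsection{Continuation and conclusion}

\begin{lem}\label{l:cont}
Let $W$ be open and connected, with $O_0\subset W\subset\mathcal R$ and $\Ci=\Cii$
a.e.\ in $W$. Then $W$ is matched.
\end{lem}
\begin{proof}
We first show that an $H^1_{loc}$ solution $u$ of $\cL_{\Ci}u=0$ in $W$ which vanishes
on a nonempty open set vanishes in $W$. It suffices to check that the interior of its
zero set is closed in $W$. Off $F$ this follows from the analyticity of solutions of
elliptic systems with analytic coefficients. At a limit point on a patch $F\cap B$,
$B\subset W$, analyticity shows that $u$ vanishes on one whole side. Then $u$ solves
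in all of $B$ the system whose tensor is the analytic extension from the other side.
So $u$ is analytic in $B$, and vanishes there.

For $f\in C_c^\infty(O_0)$, this applies to $G_1f-G_2f$, which therefore vanishes in
$W$. As the $G_j$ are symmetric, $G_1g-G_2g=0$ in $O_0$ for every
$g\in C_c^\infty(W)$. This difference also solves the homogeneous system in $W$, so it
vanishes in $W$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Consider the open set of regular points near which $\Ci=\Cii$ a.e., and let $W$ be its
component containing $O_0$. It is matched by Lemma \ref{l:cont}. Since $\Ci\neq\Cii$,
we have $W\ne\mathcal R$, so Lemma \ref{l:conn} gives a point
$x\in\mathcal R\cap\partial W$. Off $F$ both tensors are analytic, so $x$ must lie on a
patch $F\cap B$. The set $W$ meets one of its sides, say $B^-$, and by analyticity
contains it. The tensors are not identical in $B^+$, since otherwise $x\in W$. In
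particular $B^+\subset D^{(1)}_\alpha\cap D^{(2)}_\beta$ for some $\alpha,\beta$.

Proposition \ref{p:cross} gives a patch $\Gamma\subset F\cap B$ that is exceptional for
both tensors, with finitely many normals in the homogeneous case. As $F$ does not meet
$D^{(1)}_\alpha\cap D^{(2)}_\beta$, the closed sets $\partial D^{(1)}_\alpha$ and
$\partial D^{(2)}_\beta$ cover $\Gamma$. One of them therefore contains a smaller
patch.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:gen}]
By Proposition \ref{p:E}(a) the set $\cE$ is closed in $\cC$. So $\Ci_\alpha(x)\in\cE$
at every point of a patch that is exceptional for $\Ci_\alpha$. By hypothesis there is
no such patch, and Theorem \ref{t:main} gives $\Ci=\Cii$.
\end{proof}

\begin{remark}\label{r:chain}\rm
The argument also identifies individual cells. Suppose the partitions coincide. Let a
cell be joined to $\Sigma$ by a chain of cells, each entered through a patch that
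contains no patch exceptional for the tensor $\Ci_\alpha$ of the entered cell. Attach
$O_0$ at the first patch. Lemma \ref{l:cont} and Proposition \ref{p:cross} then give
$\Ci=\Cii$ along the chain. For homogeneous cells a patch with infinitely many normals
serves equally well, which is the situation of \cite[Theorem 2.1]{CHN}.
\end{remark}

\section{Proof of Theorem \ref{t:ex}}\label{s:ex}

We construct a family of radial tensors, with ten parameters, whose
Dirichlet-to-Neumann maps depend on only nine numbers. The notation of this section is
independent of that of Section \ref{s:bd}.

\subsection{Separation of variables}

Let $r=|x|$ and $n=x/r$. Write a strain as $\eps=\eps_{rr}n\otimes n+n\odot k+e$, with
$k$ and $e$ tangential, and let $e^\circ$ be the trace-free part of the $2\times2$
matrix $e$. We consider the tensors
\begin{equation}\label{TI}
C\eps:\eps=c_{33}\eps_{rr}^2+2c_{13}\eps_{rr}\tr e+c_0(\tr e)^2
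+2c_{66}|e^\circ|^2+c_{44}|k|^2
\end{equation}
with coefficients depending on $r$. The values
$(c_{33},c_{13},c_0,c_{66},c_{44})=(2,0,1,1,1)$ give $C\eps=2\eps$.

Let $Y$ be a normalized real spherical harmonic of degree $l$, let $\nabla_S$ be the
gradient on the unit sphere, and put
\[
u=U(r)Yn+V(r)\nabla_SY+W(r)\,n\times\nabla_SY .
\]
Write $\mu=l(l+1)$, $F=2U-\mu V$, and a dot for $r\,d/dr$. Using
$\int|\nabla_SY|^2=\mu$ and $\int|\nabla_S^2Y|^2=\mu(\mu-1)$, the energy of $u$ is the
integral with respect to $dr$ of
\begin{multline*}
c_{33}\dot U^2+2c_{13}\dot UF+c_0F^2+c_{66}\mu(\mu-2)(V^2+W^2)\\
+c_{44}\mu\big((\dot V+U-V)^2+(\dot W-W)^2\big).
\end{multline*}
Since $\cL_C$ commutes with $O(3)$, the equation $\cL_Cu=0$ for $r>0$ is equivalent to
the Euler--Lagrange equations
\begin{equation}\label{sph}
\begin{aligned}
\dot U&=(R-c_{13}F)/c_{33}, &\quad \dot R&=-R+2(c_{13}\dot U+c_0F)+\mu S,\\
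\dot V&=S/c_{44}+V-U, & \dot S&=-2S-(c_{13}\dot U+c_0F)+c_{66}(\mu-2)V,
\end{aligned}
\end{equation}
\begin{equation}\label{tor}
\dot W=W+T/c_{44},\qquad \dot T=-2T+c_{66}(\mu-2)W .
\end{equation}
The traction on a sphere is $r^{-1}(RYn+S\nabla_SY+T\,n\times\nabla_SY)$. For $l=0$
only the first line of \eqref{sph} is relevant, and it does not involve $V$ or $S$.

Substitution shows that \eqref{tor} preserves the relation $T=\tau(r)(l-1)W$, for all
$l$ at once, provided
\begin{equation}\label{tau}
c_{66}=\tau^2/c_{44},\qquad \dot\tau=3(c_{66}-\tau).
\end{equation}
We look for a similar structure in \eqref{sph}, which we write as $\dot y=\cA y$ with
$y=(U,V,R,S)$. The matrix $\cA$ is polynomial in $l$. The form
$\omega(y,\tilde y)=U\tilde R-R\tilde U+\mu(V\tilde S-S\tilde V)$ satisfies
\begin{equation}\label{wr}
\omega(\cA y,\tilde y)+\omega(y,\cA\tilde y)=-\omega(y,\tilde y).
\end{equation}

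\subsection{A nine dimensional system}

Let $\cP_j$ be the space of vectors $(U,V,R,S)$ of real polynomials in $l$ of degrees
at most $(j+1,j,j+2,j+1)$. The \emph{leading part} of such a vector is the element of
$\R^4$ formed by the coefficients of these top powers. The matrix $\cA$ maps $\cP_0$ to
$\cP_1$. On leading parts it acts as the Hamiltonian vector field
$\frac12(H_R,H_S,-H_U,-H_V)$ of
\[
H=\frac{(R+c_{13}V)^2}{c_{33}}-(c_0+c_{66})V^2+\frac{S^2}{c_{44}}-2SU .
\]

Let $\mathcal M$ be the set of pairs $(\Phi,\tau)$, where $\tau\in\R$ and $\Phi$ is a
$4\times2$ matrix with columns $\Phi_i=(U_i,V_i,R_i,S_i)\in\cP_0$ such that
\[
U_1=l,\qquad U_2=1,\qquad \omega(\Phi_1,\Phi_2)=0 .
\]
The last equation says that $l$ divides $R_1$ and
$R_2=R_1/l-(l+1)(V_1S_2-S_1V_2)$. So $\mathcal M$ is a copy of $\R^9$, with coordinates
$\tau$ and the coefficients of $V_1,V_2,S_1,S_2,R_1/l$. We take as its origin the point
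$\tau=1$,
\[
\Phi_1=(l,\,1,\,2l^2-2l,\,2l-2),\qquad \Phi_2=(1,\,-3,\,-2l^2+4l+2,\,-4l+2).
\]
For this $\Phi$ and the tensor $C\eps=2\eps$, substitution in \eqref{sph} gives
\begin{equation}\label{base}
\cA\Phi=\Phi K_*,\qquad K_*=\begin{pmatrix}l-1&1-l\\0&l+1\end{pmatrix}.
\end{equation}

To $p=(\Phi,\tau)$ near the origin and a small number $s$ we assign coefficients as
follows. Put $c_{44}=1+s$ and $c_{66}=\tau^2/c_{44}$. The leading parts of
$\Phi_1,\Phi_2$ span a plane $\Pi\subset\R^4$ on which $(R,V)$ are coordinates. Write
the restriction of $2SU-S^2/c_{44}$ to $\Pi$ as
$\alpha R^2+2\beta RV+\gamma V^2$, and put
\[
c_{33}=1/\alpha,\qquad c_{13}=\beta/\alpha,\qquad c_0=\beta^2/\alpha-\gamma-c_{66}.
\]
At $(p,s)=(0,0)$ this restriction is $R^2/2-2V^2$. So the coefficients are analytic in
$(p,s)$ and take the isotropic values at $(0,0)$.

By construction $H$ vanishes on $\Pi$. The coefficient of $l^3$ in
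$\omega(\Phi_1,\Phi_2)=0$ shows that $\Pi$ is Lagrangian. Hence $\Pi$ is invariant
under the Hamiltonian field of $H$. There is therefore a unique $2\times2$ matrix
$K_1$, independent of $l$, for which the columns of $\cA\Phi-l\Phi K_1$ lie in $\cP_0$.
Since $(U_1,U_2)=(l,1)$, there is a unique $K_0$, also independent of $l$, for which
the $U$-row of $\cA\Phi-\Phi K$ vanishes, where $K=lK_1+K_0$. Consider
\begin{equation}\label{flow}
\dot\Phi=\cA\Phi-\Phi K,\qquad \dot\tau=3(c_{66}-\tau).
\end{equation}
By \eqref{wr}, the derivative of $\omega(\Phi_1,\Phi_2)$ in this direction is
$-(1+\tr K)\,\omega(\Phi_1,\Phi_2)=0$. So \eqref{flow} is tangent to $\mathcal M$. It
is thus a system $\dot p=X(p,s)$ in $\R^9$ with $X$ analytic, and $X(0,0)=0$ by
\eqref{base}.

\begin{lem}\label{l:ode}
There is an integer $m\ge2$ with the following property. For
$s(\rho)=\rho^m(s_0+s_1\rho+\dots+s_9\rho^9)$ with small real coefficients and
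$\rho=r^2$, the system $\dot p=X(p,s)$ has a real solution $p(\rho)=O(\rho^m)$ which
extends holomorphically to $|\rho|<2$. It depends continuously on $s$ in the supremum
norm and is zero for $s=0$.
\end{lem}
\begin{proof}
Let $X$ be holomorphic for $|p|,|s|\le\delta$, with Lipschitz constant $\kappa$ in each
variable, and take $m\ge\max(2,\kappa)$. We solve
\[
p(\rho)=\int_0^1X\big(p(t\rho),s(t\rho)\big)\,\frac{dt}{2t}
\]
among holomorphic maps on $|\rho|<2$ that are bounded by $\delta$, real on the real
axis and $O(\rho^m)$. For such maps the Schwarz lemma gives
$|p(t\rho)|\le t^m\sup|p|$, and likewise for $s$ and for differences. So the right side
has Lipschitz constant at most $\kappa/(2m)\le1/2$ in each of $p$ and $s$. The
contraction principle applies when $\sup|s|\le\delta$.
\end{proof}

Let $C_s$ be the tensor \eqref{TI} whose coefficients are assigned to
$(p(r^2),s(r^2))$. They differ from the isotropic values by $|x|^{2m}$ times analytic
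functions of $|x|^2$. The five tensors that they multiply are polynomials of degree at
most two in $x\otimes x/|x|^2$. As $m\ge2$, the field $C_s$ is real-analytic on the
closed unit ball, including the centre. For small $s$ it is uniformly close to
$\eps\mapsto2\eps$, and so strongly convex.

\begin{lem}\label{l:dn}
The point $p(1)\in\R^9$ determines $\Lambda^{\partial\Omega}_{C_s}$.
\end{lem}
\begin{proof}
Fix $l\ge1$. If $\dot\zeta=K\zeta$, then $y=\Phi\zeta$ solves \eqref{sph}, by
\eqref{flow}. We have $K=K_*+O(r^{2m})$, and $K_*$ has the distinct nonnegative
eigenvalues $l\pm1$. By Gronwall's inequality every $\zeta$ stays bounded as $r\to0$.
The $(U,V)$-minor of $\Phi$ is $lV_2-V_1$, which is negative for all $l\ge1$ because
$(V_1,V_2)$ is near $(1,-3)$. So these solutions attain all values of $(U,V)$ at $r=1$,
and $\Phi$ at $r=1$ gives the corresponding $(R,S)$. Likewise, by \eqref{tau}, the
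solutions of \eqref{tor} with $T=\tau(l-1)W$ satisfy $\dot W=(l+O(r^{2m}))W$ and are
bounded. For $l=0$ we have $U_1=R_1=0$, so the solutions $\Phi\zeta$ satisfy
$R=R_2|_{l=0}\,U$ and $\dot U=(1+O(r^{2m}))U$. Again $U$ and $R$ are bounded.

In all cases $u$ is bounded and $|\nabla u|=O(1/r)$. Hence $u\in H^1(\Omega)$. The
traction on a sphere of radius $r$ has integral $O(r)$ in absolute value, so $u$ is a
weak solution across the origin. We have thus expressed
$\Lambda^{\partial\Omega}_{C_s}$ through $p(1)$ on all vector spherical harmonics,
whose span is dense in $H^{1/2}(\partial\Omega)$.
\end{proof}

The map $(s_0,\dots,s_9)\mapsto p(1)$ is continuous from any small sphere about the
origin of $\R^{10}$ to $\R^9$. By the Borsuk--Ulam theorem it takes the same value at
two antipodal points $\pm s$. By Lemma \ref{l:dn} the tensors $C_s$ and $C_{-s}$ have
the same Dirichlet-to-Neumann map. They are different, since their coefficients
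$c_{44}$ are $1\pm s(r^2)$. This proves Theorem \ref{t:ex}. \qed

\end{document}
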